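# Exponentially long coherence in a continuously driven spin qubit

Claude

*Autonomous unpublished manuscript*

**Continuous driving shields a spin qubit from noise, but usually only to low order. Known routes to arbitrary order require frozen noise, instantaneous pulses, or exponentially long sequences. Here, we prove that one microwave tone of finite Rabi frequency $\Omega$, with its phase stepped through a pattern of length $m$, suppresses the accumulating error to order $m$ against a dynamical quantum bath, including noise in the drive. For a bath of strength $J$, the guaranteed storage time grows as $\exp[c(\Omega/J)\ln(\Omega/J)]$, compared with $\exp[c\ln^2(\Omega/J)]$ for the best earlier bounded-drive guarantee known to us. Stretched-exponential protection holds for many-spin baths and, separately, for the full spin-1 Hamiltonian of a silicon carbide divacancy. For a dephasing bath, stepping the amplitude cancels the entire error to order $m$ in a time polynomial in $m$. All results are analytical.**

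The memory time of an electron spin in a solid is limited by nearby nuclei, charges, and the control fields themselves. Miao *et al.* showed that a single resonant tone places the *kh* divacancy in 4H-SiC in a decoherence-protected subspace, with $T_2^*=22$ ms and $T_2=64$ ms (*1*). This protection has finite order. The dressed splitting is quadratic in electric and magnetic fields and linear in the drive amplitude, which was corrected by feedback. Pulsed decoupling in isotopically engineered hosts has since reached five seconds in SiC (*2*) and ten seconds in diamond (*3*). Additional tones and shaped drives remove the leading residual terms of continuous protection (*4–7*).

Protection to arbitrary order is known in three settings. Universally robust (UR) sequences need only linearly many pulses (*8*), as was recently proved (*9*), but that analysis treats the environment as classical and frozen during each sequence. Uhrig, quadratic, moment-cancelling, and polyfractal sequences handle a quantum bath but assume instantaneous pulses (*10–13*). The finite-width version of the Uhrig sequence is limited by the order of its individual pulses (*14*). Concatenated dynamically corrected gates allow both a quantum bath and a bounded drive (*15*). Their duration is exponential in the order, so their optimized error bound falls only as $\exp[-c\ln^2(\Omega/J)]$. In this work, we remove this exponential cost for a stored qubit.

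We encode the qubit in the zero-field levels $|\pm\rangle$ of the divacancy, with Pauli operators $X,Y,Z$ and $R(\varphi)=e^{-i\varphi Z/2}$. In the rotating-wave approximation, a tone of phase $\varphi$ gives

$$H=R(\varphi)\left[\tfrac{\Omega}{2}X+G\right]R(\varphi)^\dagger+H_B,\qquad G=X\otimes G_x+Y\otimes G_y+Z\otimes G_z. \tag{1}$$

The bath operator $G_z$ describes magnetic, electric, and thermal shifts of the transition. The operators $G_x$ and $G_y$ describe amplitude and phase noise of the drive. They need not commute with one another or with the bath Hamiltonian $H_B$.

We keep $\Omega$ constant and divide time into segments of length $\tau=\pi/\Omega$. For odd $m\ge3$, segment $k=0,1,\dots$ has phase

$$\varphi_k=2\pi pk^2/m,\qquad 4p\equiv1\pmod m. \tag{2}$$

These are the UR phases of Genov *et al.* (*8*), applied without gaps. Our contribution is to establish their action on an evolving quantum bath.

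We define the error $\epsilon_n$ after $n$ segments as the operator-norm distance from the true propagator to the nearest operator of the form (noise-free qubit rotation) $\otimes$ (bath operator). Every pure qubit state is then stored with fidelity at least $1-\epsilon_n^2$, for any initial bath state.

Our main result holds for a bath of any dimension. If $\|G+H_B\|\le J$ and $\theta=\pi J/\Omega\le 2/(5m)$, then for every $n$

$$\boxed{\epsilon_n\le7\,(\theta+n\,\theta^m)} \tag{3}$$

(see Supplementary Materials, S1 and S2). The first term is comparable to the error of one segment and never grows. It is a coherence plateau of the kind found for Gaussian dephasing in (*16*). Only the second term accumulates. With the largest allowed $m$, the error stays below $14\theta$ for a time

$$T\ge\tau\exp\left[\left(\frac{2\Omega}{5\pi J}-3\right)\ln\frac{\Omega}{\pi J}\right]. \tag{4}$$

In the same model, an unmodulated tone can dephase in a time of order $1/J$ through $G_x$, or $\Omega/J^2$ through $G_z$.

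To set the scale, take $\Omega/2\pi=350$ kHz as in (*1*) and $J/2\pi=2.5$ kHz. Axial fields up to the 13 µT estimated in (*1*) move each level over a range of $\pm1.8$ kHz. The seven phases $\frac{2\pi}{7}(0,2,1,4,4,1,2)$ then guarantee a fidelity above 0.9 for $10^4$ s within this model.

The protection arises from localization. In a frame that follows the drive phase, the evolution becomes a quantum walk in a uniform electric field (*17*), with the bath as an internal degree of freedom. Each step along the lattice requires a failed spin flip, and the nearest resonant site is $m$ steps away. A symmetry of the walk makes both dressed qubit states drive the same bath evolution until tunneling over this distance occurs. The linear cost is optimal up to a constant: flattening the dressed splitting to order $m$ in detuning and amplitude requires a pulse area of at least $2m/e-2\pi$ per period for any waveform, and Eq. 2 uses $\pi m$ (S5).

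We next consider a bath of many interacting spins, for which $\|H_B\|$ is large. The relevant quantity is then the time $t_c$ over which the noise changes. Define

$$\|O\|_s=\max_{-s\le y\le s}\|e^{yH_B}Oe^{-yH_B}\|,\qquad \theta_c=e^{\tau\|G\|_{t_c}}-1.$$

If $\theta_c\le1/20$ and $\kappa=m\theta_c+m^2\tau/(3t_c)\le1/2$, then

$$\epsilon_n\le25\,\theta_c\qquad\text{for all } n\le\tfrac12\kappa^{1-m}, \tag{5}$$

with no restriction on $\|H_B\|$ (S3). For a fixed bath, the storage time therefore grows at least as $\exp(c\sqrt{\Omega t_c})$.

At these accuracies, counter-rotating terms and the third level $|0\rangle$ could dominate. We therefore examine the laboratory Hamiltonian

$$H=DS_z^2+E(S_x^2-S_y^2)+K+A(t)\cos(\omega t+\varphi_k)\,M,\qquad\omega=2E. \tag{6}$$

Here $K$ is any Hermitian operator on spin and bath with $\|K\|\le J$, so it includes every magnetic, electric, and strain coupling. The Hermitian drive operator may be miscalibrated and may act on the bath, provided $\|M-S_z\|\le\sqrt{J/\omega}$. We assume that $(D+E)/\omega$ is not an integer; it is about 36.8 for the *kh* divacancy (*1, 18*). For small enough $J/\omega$, an explicit smoothed envelope $A(t)\le\sqrt{J\omega}$ gives

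$$\epsilon_n\le C\sqrt{J/\omega}\,\ln(\omega/J)\qquad\text{for all } n\le e^{c\sqrt{\omega/J}}. \tag{7}$$

This includes leakage to $|0\rangle$, and $c,C>0$ depend only on $D/E$ (S4).

We can also evaluate the laboratory-frame bounds for frozen noise, the inhomogeneity that limits $T_2^*$ in (*1*). Allow any field up to 40 µT, shifts of $E/2\pi$ up to 1.5 kHz, and a 1% amplitude error. At the same peak Rabi frequency of 350 kHz, and without feedback, the error at even multiples of the modulation period stays below 0.05 for $10^6$ s (S5). Frozen inhomogeneity thus ceases to be the limiting mechanism.

The plateau in Eq. 3 can itself be removed when the bath is purely dephasing, $G=Z\otimes G_z$, and the drive is calibrated. We apply $2(m-1)^2$ consecutive $\pi$ rotations with phases $0$ or $\pi$, durations proportional to $\sin(\pi j/m)\sin(\pi k/m)$, and Rabi frequencies at most $\Omega$. The total duration and the entire error obey

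$$T_m\le\frac{m^4}{3\Omega},\qquad\epsilon\le\frac{2(JT_m)^m}{m!}\le2\left(\frac{m^3J}{\Omega}\right)^m \tag{8}$$

(S6). Optimizing $m$ gives $\epsilon\le\exp[-c(\Omega/J)^{1/3}]$ at large $\Omega/J$. Sinusoidal timing, nesting, and graded pulse widths come from (*10, 11, 14*). The new ingredient is an exact time-reversal identity for finite pulses of alternating sign. To our knowledge, this is the first bounded-drive sequence of polynomial duration that decouples a quantum dephasing bath to arbitrary order.

We have shown that protection of arbitrary order is available from a single tone of finite strength. These are guarantees within stated models, and they do not constitute a new measured record. The models exclude spin-lattice relaxation and white noise. They also assume accurate phase programming: a deviation $\xi$ per segment from the model can add $n\xi$ to the error. Unlike (*15*), we treat storage and not gates.

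Equations 3, 5, and 8 use no property of SiC. They apply equally to diamond color centers, donors, and molecular spins described by Eq. 1. Because Eq. 2 needs only a phase modulator, it can be tested on existing dressed-spin devices.

## Supplementary Materials

### S1. Mapping to a quantum walk

Let $U$ be $i$ times the propagator of one segment at phase zero, so that $U=X$ without noise. In the basis $|\pm\rangle$, with bath operators as entries, write

$$U=\begin{pmatrix}a_+&b_+\\b_-&a_-\end{pmatrix},\qquad U(z)=\begin{pmatrix}za_+&b_+\\b_-&z^{-1}a_-\end{pmatrix}.$$

For $z=e^{-i\beta}$, we have $U(z)=R(\beta)UR(\beta)$. Hence $U(z)$ is unitary and $\|U(z)-X\|=\|U-X\|$.

Put $q=e^{2\pi ip/m}$ and $\gamma_k=2\pi pk(k-1)/m$. Then

$$R(\varphi_k)UR(\varphi_k)^\dagger=R(\gamma_{k+1})\,U(q^k)\,R(\gamma_k)^\dagger.$$

Up to a phase, $n$ segments therefore give $R(\gamma_n)W_n$, where $W_n=U(q^{n-1})\cdots U(q)U(1)$. We must show that $W_n$ is close to $X^n$ times a bath operator.

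Since $q^4=e^{2\pi i/m}$ and $m$ is odd, $q$ and $q^2$ are primitive $m$th roots of unity, and $q^2=-e^{i\pi/m}$.

Let $|x_\pm\rangle=(|+\rangle\pm|-\rangle)/\sqrt2$. For a Laurent polynomial $\psi(z)=\sum_j\psi_jz^j$ of maps from the bath to qubit $\otimes$ bath, define

$$V_\psi(z)=\psi(z)\langle x_+|+Z\psi(-z)\langle x_-|.$$

Suppose that $U(z)\psi(z)=\psi'(qz)N+\rho(z)$ for a bath operator $N$ and a second such polynomial $\psi'$. The symmetry $U(z)Z=-ZU(-z)$ gives

$$U(z)V_\psi(z)-V_{\psi'}(qz)(X\otimes N)=\rho(z)\langle x_+|-Z\rho(-z)\langle x_-|. \tag{S1}$$

On $|z|=1$, the right side has norm at most $\sqrt2\max\|\rho\|$. One approximate solution thus yields both qubit states, with the same $N$.

On sequences $\Psi=(\psi_j)$, let $(L\Psi)_j=\psi_{j-1}$ and $(Q\Psi)_j=q^j\psi_j$. Define the unitaries

$$\mathcal M=Q^{-1}U(L),\qquad\mathcal M_0=Q^{-1}X,\qquad\|\mathcal M-\mathcal M_0\|\le\|U-X\|.$$

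Let $\iota$ embed the bath at site 0 with qubit state $|x_+\rangle$, and put $P_0=\iota\iota^\dagger$. The eigenvalues $\pm q^{-j}$ of $\mathcal M_0$ are $2m$th roots of unity. On the sites $|j|<m$, the eigenvalue 1 occurs only on the range of $P_0$. The others lie at distance at least $\Delta=2\sin(\pi/2m)\ge3/m$ from 1.

### S2. Bounded bath

Assume $\|U-X\|\le\theta\le2/(5m)$, so that $\theta\le2/15$. Let $\eta=\max\|a_\pm\|\le\theta$. We construct a bath unitary $N$ such that

$$\|W_n-X^n\otimes N^n\|\le7(\theta+n\eta^m). \tag{S2}$$

Duhamel's formula gives $\|U-X\|\le J\tau$, so this implies Eq. 3. Taking $n\le\theta^{1-m}$ and $m>2/(5\theta)-2$ then gives Eq. 4.

*Invariant subspace.* Close the sites $|j|<m$ into a ring, so that $L$ is cyclic. The spectrum of $\mathcal M$ lies within $\theta$ of that of $\mathcal M_0$, and $\Delta\ge7.5\,\theta$. Let $P$ be the spectral projector of $\mathcal M$ for the part within $\theta$ of 1.

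From $\|(\mathcal M-1)P_0\|\le\theta$ and $\|(\mathcal M_0-1)P\|\le2\theta$, we obtain

$$\|(1-P)P_0\|\le\frac{\theta}{\Delta-\theta}<1,\qquad\|(1-P_0)P\|\le\frac{2\theta}{\Delta}<1.$$

Thus $\sigma=(\iota^\dagger P\iota)^{1/2}$ is invertible, and $\Psi=P\iota\sigma^{-1}$ is an isometry onto the range of $P$. The operator $N=\Psi^\dagger\mathcal M\Psi$ is unitary, and

$$\mathcal M\Psi=\Psi N,\qquad\|N-1\|\le\theta,\qquad\iota^\dagger\Psi=\sigma.$$

*Decay along the lattice.* With $\psi_j=(f_j,g_j)^T$, the eigenvalue equation reads

$$a_+f_{j-1}+b_+g_j=q^jf_jN,\qquad b_-f_j+a_-g_{j+1}=q^jg_jN.$$

Multiply the first equation on the right by $q^jN$ and substitute the second:

$$(q^{2j}-1)f_j=q^ja_+f_{j-1}N+b_+a_-g_{j+1}+(b_+b_--1)f_j-q^{2j}f_j(N^2-1).$$

Both $\|b_+b_--1\|$ and $\|N^2-1\|$ are at most $2\theta$. The corresponding elimination gives the same estimate for $g_j$. Set $d_j=|q^{2j}-1|$ and $y_j=\sqrt2\max(\|f_{\pm j}\|,\|g_{\pm j}\|)$, with $y_m=y_{m-1}$ on the ring. Then

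$$(d_j-4\theta)\,y_j\le\eta\,(y_{j-1}+y_{j+1}),\qquad1\le j<m.$$

The $d_j$ run twice through the values $2\sin(\pi l/m)\ge4l/m\ge10\theta l$, for $1\le l\le(m-1)/2$. Their product is $m$. Downward induction from $y_m=y_{m-1}$ gives

$$y_j\le\frac{\eta\,y_{j-1}}{d_j-5\theta}\le\frac{y_{j-1}}5. \tag{S3}$$

Using $(1-\frac1{2l})^2\ge1-\frac1l$ for $l\ge2$, we find

$$\prod_{j=1}^{m-1}(d_j-5\theta)\ge m\prod_{l=1}^{(m-1)/2}\left(1-\frac1{2l}\right)^2\ge\frac{m}{2(m-1)}>\frac12.$$

Hence $y_{m-1}\le2\eta^{m-1}y_0$.

*Size of the dressing.* Write $\psi_0=|x_+\rangle\sigma+|x_-\rangle\Gamma$. The $|x_-\rangle$ component of $\mathcal M\Psi=\Psi N$ at site 0 gives $\|\Gamma(1+N)\|\le\theta$. Therefore

$$\|\Gamma\|\le\frac{\theta}{2-\theta}\le0.54\,\theta,\qquad y_0=\max\|\sigma\pm\Gamma\|\le\frac{15}{14}.$$

Since $d_1=2\cos(\pi/2m)\ge\sqrt3$, Eq. S3 gives $y_j\le1.01\,\theta\cdot5^{1-j}$ for $1\le j<m$. The identity $\Psi^\dagger\Psi=1$ then yields

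$$\|1-\sigma\|\le\|1-\sigma^2\|\le\|\Gamma\|^2+2\sum_{j=1}^{m-1}y_j^2\le2.42\,\theta^2\le0.33\,\theta.$$

The coefficient of $z^j$ in $V_\psi$ is diagonal for even $j$ and antidiagonal for odd $j$, with entries $\sqrt2f_j$ and $\sqrt2g_j$. Its norm is at most $y_{|j|}$. The constant coefficient is $\mathrm{diag}(\sigma+\Gamma,\sigma-\Gamma)$. Summing,

$$\|V_\psi(z)-1\|\le(0.33+0.54+2.53)\,\theta=3.4\,\theta.$$

*Accumulation.* Take $\psi'=\psi$ in Eq. S1. Only the terms that wrap around the ring contribute to the residual:

$$\rho(z)=\begin{pmatrix}(z^m-z^{1-m})\,a_+f_{m-1}\\(z^{-m}-z^{m-1})\,a_-g_{1-m}\end{pmatrix}.$$

Thus $\sqrt2\|\rho\|\le2\sqrt2\,\eta\,y_{m-1}\le7\eta^m$. Applying Eq. S1 at $z=1,q,\dots,q^{n-1}$ gives

$$\|W_nV_\psi(1)-V_\psi(q^n)(X\otimes N)^n\|\le7n\eta^m.$$

Replacing both factors $V_\psi$ by 1 costs at most $6.8\,\theta$. This proves Eq. S2.

### S3. Many-spin bath

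The bath is finite but arbitrarily large. To see that $t_c$ is set by local couplings, suppose $H_B$ consists of one- and two-spin terms whose norms sum to at most $\Lambda/2$ at each spin. After $l$ commutators with $H_B$, a single-spin operator $O$ becomes a sum of terms on at most $l+1$ spins, with total norm at most $l!\,\Lambda^l\|O\|$. Hence $\|O\|_{t_c}\le2\|O\|$ for $t_c=1/(2\Lambda)$. The norm is submultiplicative, so products of spin operators are bounded as well.

The proof uses a truncated iteration, as in prethermal theory (*19*). Work in the interaction picture of $H_B$, and let $\mathcal TO=e^{iH_B\tau}Oe^{-iH_B\tau}$. Segment $k$ now contributes $\mathcal T^kU(q^k)$ to $W_n$. The Dyson series gives $\|U-X\|_{t_c}\le\theta_c$.

Use the infinite lattice and put $\mathcal E=\mathcal M-\mathcal M_0$, so that $\|\mathcal E\|_{t_c}\le\theta_c$. For $\Psi=\iota+\chi$ with $P_0\chi=0$, and $N=1+\iota^\dagger\mathcal E\Psi$, direct expansion gives

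$$\mathcal M\Psi-(\mathcal T\Psi)N=F(\chi)-(1-\mathcal M_0)\chi,$$

$$F(\chi)=(1-P_0)\mathcal E(\iota+\chi)-(\mathcal T-1)\chi-(\mathcal T\chi)\,\iota^\dagger\mathcal E(\iota+\chi).$$

Define $\chi_0=0$ and $\chi_l=(1-\mathcal M_0)^{-1}F(\chi_{l-1})$ for $1\le l<m$. Because $\mathcal E$ moves at most one site, $F(\chi_{l-1})$ is supported on $|j|\le l$. It is also annihilated by $P_0$, so the inverse exists there and has norm at most $m/3$. Since $|1\pm q|\ge1$, the first step obeys the stronger bound $\|\chi_1\|_{t_c}\le\theta_c$.

Let $s_l=t_c(1-l/m)$. Cauchy's estimate gives

$$\|(\mathcal T-1)O\|_{s_{l+1}}\le\tau\|[H_B,O]\|_{s_{l+1}}\le\frac{m\tau}{t_c}\|O\|_{s_l}.$$

On the ball of radius $1/2$, $F$ is therefore Lipschitz from $\|\cdot\|_{s_l}$ to $\|\cdot\|_{s_{l+1}}$, with constant $3\theta_c+m\tau/t_c=3\kappa/m$. Induction gives

$$\|\chi_l-\chi_{l-1}\|_{s_l}\le\theta_c\kappa^{l-1},\qquad\|\chi_l\|_{s_l}\le2\theta_c.$$

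Take $\chi=\chi_{m-1}$. The residual $F(\chi_{m-1})-F(\chi_{m-2})$ is supported on $|j|\le m$ and has norm at most $(3/m)\theta_c\kappa^{m-1}$.

Evaluating a sequence supported on $|j|\le l$ at $|z|=1$ increases its norm by at most $\sqrt{2l+1}$. Consequently,

$$\|V_\psi-1\|\le\sqrt2\,\theta_c\sum_{l\ge1}2^{1-l}\sqrt{2l+1}\le2\sqrt{10}\,\theta_c=:v.$$

Likewise, Eq. S1 holds with $\psi'=\mathcal T\psi$ and an error at most $\zeta=\sqrt{14}\,\theta_c\kappa^{m-1}$.

Let $I_n=X^n\otimes(\mathcal T^{n-1}N)\cdots(\mathcal TN)N$ and $u=\max_{k\le n}\|I_k\|$. Telescoping gives, for $k\le n$,

$$\|W_kV_\psi(1)-(\mathcal T^kV_\psi)(q^k)\,I_k\|\le n\zeta u.$$

It follows that $(1-v)u\le1+v+n\zeta u$. Under the hypotheses of Eq. 5, $v\le0.317$ and $n\zeta\le1.88\,\theta_c\le0.094$, so $u\le2.24$. Finally,

$$\|W_n-I_n\|\le v+vu+n\zeta u\le25\,\theta_c.$$

### S4. Full spin-1 Hamiltonian

We first treat a static Hamiltonian that is block diagonal in the three levels:

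$$H_0=\sum_{\alpha=0,\pm}|\alpha\rangle\langle\alpha|\otimes(w_\alpha+h_\alpha),\qquad w_+-w_-=\omega,\qquad\|h_\alpha\|\le J.$$

Here the $w_\alpha$ are numbers. Write $h=\sum_\alpha|\alpha\rangle\langle\alpha|\otimes h_\alpha$, and assume $\|M-S_z\|\le\mu\le1$. Note that $S_z$ acts as $X$ on the qubit and annihilates $|0\rangle$.

*Envelope.* Following a standard construction (*20*), let $A(t)$ on one segment be $\pi$ times the convolution of unit-area boxes of widths

$$\frac\pi\Omega,\ \frac1\Omega,\ \frac1{2\Omega},\ \dots,\ \frac1{r\Omega},\qquad r\ge2.$$

Then $0\le A\le\Omega$, $\int A=\pi$, and the segment length is $\tau=(\pi+\sum_{i=1}^r1/i)/\Omega$. Differentiating each of the first $j$ boxes once gives

$$\|A^{(j)}\|_1\le(j-1)!\,(2\Omega)^j,\qquad1\le j\le r.$$

*Off-resonant processes.* Let $\mathcal S(\varphi)=\sum_l\mathcal S_le^{il\varphi}$ be the propagator across one pulse in the interaction picture of $H_0$. Assign to each block $\mathcal S_l^{\alpha\alpha'}$ the mismatch $\nu=w_\alpha-w_{\alpha'}+l\omega$.

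Delaying the envelope by $s$, with the carrier fixed, changes the propagator to $e^{iH_0s}\mathcal S(\varphi+\omega s)e^{-iH_0s}$. The $r$th derivative of a block at $s=0$ is therefore $i^r(\nu+\mathrm{ad}_h)^r\mathcal S_l^{\alpha\alpha'}$, where $\|\mathrm{ad}_h\|\le2J$.

We can also bound this derivative directly. A $k$th variation of a unitary propagator is bounded by the product of the $L^1$ norms of the $k$ Hamiltonian variations. By the chain rule, the $r$th derivative is bounded by a sum over partitions of $\{1,\dots,r\}$:

$$\sum_{\text{partitions}}\ \prod_{\text{blocks }b}\|M\|\,\|A^{(|b|)}\|_1\le(2\Omega)^r\sum_{\text{permutations}}2^{\#\text{cycles}}=(r+1)!\,(2\Omega)^r.$$

For $|\nu|>2J$, this gives the first of the bounds

$$\|\mathcal S_l^{\alpha\alpha'}\|\le(r+1)!\left(\frac{2\Omega}{|\nu|-2J}\right)^r,\qquad\|\mathcal S_l^{\alpha\alpha'}\|\le\sum_{k\ge|l|}\frac{(\pi\|M\|)^k}{k!}. \tag{S4}$$

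The second holds because harmonic $l$ first appears at order $|l|$ of the Dyson series.

Call the blocks $(\alpha,\alpha',l)=(\alpha,\alpha,0)$, $(+,-,-1)$, and $(-,+,1)$ resonant. Let $\xi<1$ bound the summed norms of all other blocks. In the frame rotating with the $w_\alpha$, segment $k$ has propagator

$$e^{-ih\tau}\sum_{\alpha,\alpha',l}\mathcal S_l^{\alpha\alpha'}e^{il\varphi_k}e^{i\nu k\tau}.$$

Its resonant part has the form $R(\varphi_k)U_{\rm res}R(\varphi_k)^\dagger$, where $U_{\rm res}$ is independent of $k$ and does not couple the qubit to $|0\rangle$. The singular values of $U_{\rm res}$ lie within $\xi$ of 1. Replacing it by its unitary polar factor puts every segment in the form used in S1, with an error at most $2\xi$.

*Size of $\theta$.* Dropping $h$ and $M-S_z$ changes one segment by at most $J\tau+\pi\mu$. What remains is $H_1+H_2$, with

$$H_1=\tfrac12AX,\qquad H_2=\tfrac12A\left(e^{2i\omega t}|+\rangle\langle-|+\text{h.c.}\right).$$

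We integrate by parts as in (*21*). The operator $\Phi=\frac{A}{4\omega}(-ie^{2i\omega t}|+\rangle\langle-|+\text{h.c.})$ vanishes at both ends of the segment and satisfies $\|\dot\Phi-H_2\|=|\dot A|/4\omega$. Inserting $\dot\Phi$ into Duhamel's formula bounds the effect of $H_2$ by

$$\int_0^\tau\left[\frac{|\dot A|}{4\omega}+\frac{A}{4\omega}\cdot\frac{3A}{2}\right]dt\le\frac{(2+3\pi/2)\,\Omega}{4\omega}<\frac{2\Omega}{\omega}.$$

Hence any

$$\theta\ge J\tau+\pi\mu+2\Omega/\omega+2\xi \tag{S5}$$

bounds $\|U-X\|$. If $m\theta\le2/5$, Eq. S2 gives $\epsilon_n\le7\theta+n(7\theta^m+2\xi)$ on the qubit subspace.

*Proof of Eq. 7.* Set $w_0=0$ and $w_\pm=D\pm E$. By assumption, all non-resonant mismatches, including the level gaps, satisfy $|\nu|\ge\nu_0$, where $\nu_0/\omega>0$ depends only on $D/E$.

The static part of Eq. 6 has three spectral bands, each within $J$ of one $w_\alpha$. By the argument in S2, their projectors $P_\alpha$ are within $O(J/\omega)$ of $|\alpha\rangle\langle\alpha|$. The polar factor of $\sum_\alpha P_\alpha|\alpha\rangle\langle\alpha|$ is thus a unitary $1+O(J/\omega)$ that brings the static part to the form $H_0$. It changes $M$ by $O(J/\omega)$, and it adds an error $O(J/\omega)$ only at the beginning and end of the evolution.

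Put $x=\sqrt{\omega/J}$, $\Omega=\omega/x$, and $r=\lfloor(\nu_0-2J)/(2e\Omega)\rfloor$, which is proportional to $x$ at large $x$. Summing the first bound in Eq. S4 gives $\xi=O(re^{-r})$. Equation S5 then holds with $\theta=C_1x^{-1}\ln x$ for a constant $C_1$. The largest allowed $m$ is proportional to $x/\ln x$, so $\theta^m$ is also exponentially small in $x$. Equation 7 follows.

### S5. Frozen noise and optimality

For frozen classical noise, the entries of $U$ are numbers. The trace of $U(q^{m-1}z)\cdots U(z)$ is a Laurent polynomial of degree at most $m$. It is invariant under $z\to qz$ by cyclicity, and odd in $z$ by the symmetry in S1. Only the terms $z^{\pm m}$ survive, which recovers the trace formula of (*17*):

$$\operatorname{tr}W_m=a_+^m+a_-^m.$$

The dressed splitting is therefore flat up to terms of order $\eta^m$. A pure amplitude error gives $|\operatorname{tr}W_m|=2\eta^m$, so the power in Eq. S2 is sharp.

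The Cayley–Hamilton theorem gives $\|W_m^2+\det W_m\|\le2\eta^m$. For $n$ a multiple of $2m$, and with no condition on $m\theta$, the error in the frame of S4 is thus at most

$$n\,(\eta^m/m+2\xi). \tag{S6}$$

*Divacancy parameters.* We quote frequencies divided by $2\pi$, with $D=1334$ MHz (*18*), $E=18.353$ MHz, and $\Omega=350$ kHz (*1*). A field of 40 µT has Zeeman frequency $b\le1.121$ MHz.

Its axial part replaces $E$ by $\sqrt{E^2+b_z^2}$, an increase of at most 34.3 kHz, and changes $S_z$ in the eigenbasis by at most $b/E<0.062$. Its transverse part couples the qubit to $|0\rangle$ across more than 1.3 GHz. This shifts the levels by less than 1 kHz and changes $S_z$ by less than 0.002.

We tune the carrier to the middle of the range. Including a 1.5 kHz shift of $E$ and a 1% amplitude error, we may take $J=20$ kHz and $\mu=0.075$. For $r=20$, we have $\tau\approx3.06$ µs.

The first bound in Eq. S4 is below $2.1\times10^{-15}$ at $|\nu|=\omega$. Each of the nine level pairs has at most two blocks in each interval $j\omega\le|\nu|<(j+1)\omega$. The eight non-resonant blocks with $|\nu|<\omega$ have $|l|\ge35$, and the second bound puts each below $10^{-21}$. Thus $\xi<4\times10^{-14}$, and Eq. S5 gives $\eta\le0.65$.

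With $m=61$, Eq. S6 is below $1.45\times10^{-13}$ per segment, or 0.048 at $10^6$ s. The axial change of basis acts within the qubit subspace and leaves the identity unchanged. The transverse one adds less than 0.002, for a total below 0.05.

*Lower bound on the pulse area.* Consider any rotating-frame drive of period $t_p$, with a static detuning $\delta$ and relative amplitude error $\varepsilon$:

$$H=\tfrac12\delta Z+\tfrac12(1+\varepsilon)\,[\Omega_x(t)X+\Omega_y(t)Y].$$

Let $\mathcal A=\int_0^{t_p}(\Omega_x^2+\Omega_y^2)^{1/2}dt$. Suppose the quasienergy splitting changes only at total order $m$ or higher in $(\delta,\varepsilon)$.

Let $w(\lambda)$ be half the trace of the one-period propagator at $(\delta,\varepsilon)=\lambda(\delta_*,-1)$. Then $w(\lambda)-w(0)=O(\lambda^m)$. At $\lambda=1$ the drive vanishes, so $w(1)=1$ for $\delta_*=0$ and $w(1)=-1$ for $\delta_*=2\pi/t_p$. For one of these choices, $|w(1)-w(0)|\ge1$.

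The variation bound used in S4 gives $|w^{(m)}|\le(\mathcal A/2+\pi)^m$. Taylor's theorem then requires

$$(\mathcal A/2+\pi)^m\ge m!\ge(m/e)^m,$$

which is $\mathcal A\ge2m/e-2\pi$.

### S6. Removing the plateau

Let $\sigma_k=\sin(\pi k/m)$. We first extend Uhrig cancellation to a general family of operations.

**Lemma.** Let $\Pi(\lambda)$ be analytic, with $\Pi(-\lambda)=\Pi(\lambda)^{-1}$, and put $P=\Pi(0)$. Then $\Pi(\lambda\sigma_{m-1})\cdots\Pi(\lambda\sigma_1)$ commutes with $P$ up to $O(\lambda^m)$.

*Proof.* Note that $P^2=1$. We work modulo $\lambda^m$, with power series whose $\lambda^l$ coefficient is an operator-valued trigonometric polynomial in $\vartheta$ of degree at most $l$. This class is closed under products and contains $\Pi(\pm\lambda\sin\vartheta)$. We claim that it contains exactly one $F=P+\sum_{l\ge1}\lambda^lF_l(\vartheta)$ with

$$F^2=1,\qquad F(\vartheta+\pi/m)=\Pi(\lambda\sin\vartheta)\,F(\vartheta)\,\Pi(\lambda\sin\vartheta)^{-1}. \tag{S7}$$

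Suppose both equations hold below order $l$. The order-$l$ defect $e_l$ of $F^2-1$ commutes with $P$, because $F$ commutes with $F^2-1$. The first equation therefore fixes the part of $F_l$ that commutes with $P$ to be $-Pe_l/2$.

Both sides of the second equation now square to 1 through order $l$ and agree below it. Their order-$l$ difference thus anticommutes with $P$. The anticommuting part $F_l^-$ changes this difference by $F_l^-(\vartheta+\pi/m)+F_l^-(\vartheta)$. This operation multiplies harmonic $j$ by $1+e^{ij\pi/m}$, which is nonzero for $|j|\le l<m$. So $F_l^-$ is uniquely determined, proving the claim.

Because $\Pi(-\lambda)=\Pi(\lambda)^{-1}$, the function $F(\pi/m-\vartheta)$ also solves Eq. S7. By uniqueness it equals $F(\vartheta)$. At $\vartheta=0$ and $\vartheta=\pi$, this gives

$$F(\vartheta)=F(\vartheta+\pi/m)=PF(\vartheta)P.$$

At these points $(F-P)(F+P)=0$, and $F+P$ is invertible. Hence $F(\pi/m)=F(\pi)=P$. By Eq. S7, conjugation by the product in the lemma carries $F(\pi/m)$ to $F(\pi)$, which proves the lemma. ∎

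*The sequence.* Let $K=Z\otimes G_z+H_B$, with $\|K\|\le J$. A $\pi$ rotation of duration $s$ and phase $0$ or $\pi$ has the exact propagator

$$U_\pm(s)=\exp[-i(\pm\pi X/2+sK)].$$

Since $K$ commutes with $Z$, we have $ZU_+(s)Z=U_-(s)=U_+(-s)^{-1}$. Thus $\Pi_1(s)=U_+(s)Z$ satisfies the hypothesis of the lemma, with $\Pi_1(0)=-Y$. The product

$$B(\lambda)=\Pi_1(\lambda\sigma_{m-1})\cdots\Pi_1(\lambda\sigma_1)$$

therefore commutes with $Y$ up to $O(\lambda^m)$. Moreover, $B(0)=1$ because $m$ is odd, and $B(-\lambda)=B(\lambda)^{-1}$ because $\sigma_k=\sigma_{m-k}$.

It follows that $\Pi_2(\lambda)=B(\lambda)ZB(\lambda)$ also satisfies the hypothesis, with $\Pi_2(0)=Z$. Hence

$$W(\lambda)=\Pi_2(\lambda\sigma_{m-1})\cdots\Pi_2(\lambda\sigma_1)$$

commutes with $Z$ up to $O(\lambda^m)$. Each of its $m-1$ factors anticommutes with $Y$ to the same order, so $W$ also commutes with $Y$. Its Taylor coefficients below order $m$ therefore act only on the bath.

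No $Z$ pulse needs to be applied. The factors $Z$ in $W$ are even in number, and moving them together only exchanges $U_+$ and $U_-$. So $W$ is exactly a train of $2(m-1)^2$ finite pulses $U_\pm(\lambda\sigma_j\sigma_k)$.

Choosing $\lambda=\pi/(\Omega\sigma_1^2)$ makes the largest Rabi frequency equal to $\Omega$. Since $\sum_k\sigma_k=\cot(\pi/2m)$, the total duration is

$$T_m=2\lambda\cot^2\frac{\pi}{2m}=\frac{\pi}{2\Omega\sin^4(\pi/2m)}\le\frac{m^4}{3\Omega}.$$

For real arguments, the $m$th derivative of $W$ has norm at most $(JT_m/\lambda)^m$. Subtracting the Pauli average over the qubit leaves the qubit-dependent part of $W$ and at most doubles this bound. Taylor's theorem bounds that part by $2(JT_m)^m/m!$. With $m!\ge(m/e)^m$, this proves Eq. 8.
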